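\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Alg}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Forced-symmetric global rigidity:\\ the generic property and a sharper Hendrickson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruickshank, Kir\'aly, Schulze and Tanigawa proved that forced-symmetric global rigidity implies forced-symmetric redundant rigidity for generic frameworks in $\R^d$ with at least $d+2$ free vertex orbits. They conjectured that $d+1$ orbits suffice for every non-trivial point group, and that global rigidity is then a generic property. We prove both conjectures in a stronger form, which allows non-free actions and replaces $d+1$ by a threshold computed from the representation. For the redundancy theorem, this threshold is optimal for all abelian point groups and for all point groups in dimension at most three. We characterise generic global rigidity by a sequence of stress matrices, and show that a single stress matrix does not suffice. As applications, we extend the body-bar characterisation and obtain a connectivity condition that guarantees global rigidity for every point group in every dimension.
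\end{abstract}

\section{Introduction}

Let a finite group $\Gamma$ act by automorphisms on a finite simple graph $G=(V,E)$, and let $\tau:\Gamma\to O(d)$ be a representation. A \emph{configuration} is a map $p:V\to\R^d$ with $p_{\gamma v}=\tau(\gamma)p_v$. Configurations form a vector space $\cC$. As in \cite{CKST}, we choose coordinates in which $\tau$ has entries in the field $\Alg$ of real algebraic numbers. We call $p$ \emph{generic} if its coordinates in a basis of $\cC$ defined over $\Alg$ are algebraically independent.

All rigidity notions below are forced-symmetric. Two configurations are \emph{equivalent} if they have the same edge lengths, and \emph{congruent} if they have the same pairwise distances. A configuration is \emph{globally rigid} if every equivalent configuration in $\cC$ is congruent to it. It is \emph{rigid} if this holds in some neighbourhood. The graph $G$ is rigid, or globally rigid, if all its generic configurations are. It is \emph{redundantly rigid} if it is rigid and stays so after deleting any edge orbit. The \emph{rank} of a set of edge orbits is the rank of the Jacobian of their squared lengths at a generic point of $\cC$. This defines the \emph{rigidity matroid}.

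\subsection*{Previous results}

Without symmetry, and with at least $d+2$ vertices, Hendrickson \cite{Hen} proved that generic global rigidity implies redundant rigidity. Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ} strengthened the conclusion to connectivity of the rigidity matroid. Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT} characterised generic global rigidity by the existence of a stress matrix of maximal rank, so it is a generic property. Dewar, Schulze, Tanigawa and Theran \cite{DSTT} proved periodic analogues of this characterisation.

For point groups, the best previous result is due to Cruickshank, Kir\'aly, Schulze and Tanigawa \cite[Theorem 4.1]{CKST}: if $\Gamma$ acts freely on $V$ with $n\ge d+2$ orbits and some generic configuration is globally rigid, then $G$ is redundantly rigid. They also characterised global rigidity of symmetric body-bar graphs \cite[Theorem 5.2]{CKST}. In \cite[Section 4.3]{CKST} they showed that global rigidity is not always a generic property. For free actions with $\tau(\Gamma)$ non-trivial, they conjectured:
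\begin{enumerate}
\item[(C1)] their redundancy theorem holds for $n\ge d+1$;
\item[(C2)] global rigidity is a generic property for $n\ge d+1$.
\end{enumerate}

\subsection*{New results}

Let $U=\{u\in\R^V:\sum_v u_v=0\}$. For a real irreducible representation $\rho$ of $\Gamma$, let $m_\rho$ and $N_\rho$ be its multiplicities in $\tau$ and in $U$. Call $\rho$ a \emph{type} if both are positive. A type is \emph{saturated} if $N_\rho\le m_\rho$.

Let $U_\rho$ be the $\rho$-isotypic component of $U$. Let $W_\rho(p)$ be its intersection with the span of the $d$ coordinate functions of $p$, centred to have sum zero. For a pair $e=ij$, let $b_e\in U$ be the difference of the $i$th and $j$th unit vectors. Let $\cE$ be the space of $\Gamma$-invariant vectors in $\R^E$. For $\omega\in\cE$, the stress matrix $\Omega(\omega)=\sum_e\omega_eb_eb_e^{\top}$ commutes with $\Gamma$. We write $\Omega_\rho(\omega)$ for its restriction to $U_\rho$. Such block decompositions appear in \cite{CT,OT}.

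\begin{theorem}\label{thm:generic}
Let the action of $\Gamma$ be arbitrary, and suppose that no type is saturated. The following are equivalent.
\begin{enumerate}
\item[(a)] Some generic configuration is globally rigid.
\item[(b)] Every generic configuration is globally rigid.
\item[(c)] $G$ is rigid, and for some (equivalently, every) generic $p$ there are an ordering $\rho_1,\dots,\rho_s$ of the types and $\omega_1,\dots,\omega_s\in\cE$ such that, for each $i$,
\[
\ker\Omega_{\rho_i}(\omega_i)=W_{\rho_i}(p),\qquad
\ker\Omega_{\rho_j}(\omega_i)\supseteq W_{\rho_j}(p)\quad\text{for all }j>i.
\]
\end{enumerate}
\end{theorem}

One cannot always take the $\omega_i$ equal, even for a free reflection in the plane (Example~\ref{ex:single}). So the direct analogue of the Gortler--Healy--Thurston theorem is false.

Say that an edge $e$ \emph{sees} a type $\rho$ if $b_e$ is not orthogonal to $U_\rho$.

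\begin{theorem}\label{thm:hen}
Suppose that no type is saturated and that some generic configuration is globally rigid. Then $G$ is redundantly rigid. Moreover, if the rigidity matroid is the direct sum of its restrictions to $E_1$ and $E_2$, then no type is seen both by an edge of $E_1$ and by an edge of $E_2$. If $\tau$ is faithful and the action is free with at least two vertex orbits, then the rigidity matroid is connected.
\end{theorem}

To specialise to free actions, let $\beta_\rho\in\{1,2,4\}$ be the real dimension of $\operatorname{End}_\Gamma(\rho)$, and put $k_\rho=(\dim\rho)/\beta_\rho$. The regular representation contains $k_\rho$ copies of $\rho$. With $n$ free orbits we therefore have $N_\rho=nk_\rho$ for non-trivial $\rho$, and $N_\rho=n-1$ for trivial $\rho$. Define
\[
n(\tau)=\max_{\rho:\,m_\rho>0}n_\rho,\qquad
n_\rho=\begin{cases}m_\rho+2&\text{if $\rho$ is trivial},\\ \lfloor m_\rho/k_\rho\rfloor+1&\text{otherwise}.\end{cases}
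\]
No type is saturated when $n\ge n(\tau)$. If $\tau$ is non-trivial, its trivial multiplicity is at most $d-1$, and so $n(\tau)\le d+1$. This gives the following.

\begin{corollary}
For a free action with at least $n(\tau)$ vertex orbits, global rigidity is a generic property and implies redundant rigidity. In particular, \textup{(C1)} and \textup{(C2)} are true.
\end{corollary}

For non-trivial $\tau$, equality $n(\tau)=d+1$ holds only when $\tau(\Gamma)$ is generated by $-I$ or by one hyperplane reflection. The table lists $n(\tau)$ for the non-trivial point groups in dimensions two and three, in Schoenflies notation. The previous bounds were $4$ and $5$, respectively.
\begin{center}\small
\begin{tabular}{c|c|c|c|c}
$n(\tau)$&1&2&3&4\\ \hline
$d=2$&$C_{kv}$ ($k\ge3$)&$C_k$ ($k\ge3$), $C_{2v}$&$C_2$, $C_s$&none\\
$d=3$&the 7 polyhedral groups&all others&$C_k$, $C_{kv}$ ($k\ge2$), $C_{2h}$&$C_s$, $C_i$
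\end{tabular}
\end{center}

Both counterexamples to the generic property in \cite[Figures 3 and 4]{CKST} have a saturated type. We can also describe what happens when saturated types are present. Let $\tau_1$ be the sum of the isotypic components of $\tau$ that belong to unsaturated types.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For an arbitrary action, some generic configuration is globally rigid if and only if $G$ is rigid for $\tau$ and globally rigid for $\tau_1$. (The last condition is vacuous if $\tau_1=0$.)
\item[(b)] Suppose that $\tau(\Gamma)$ is abelian, or $\tau$ is isotypic, or $d\le3$. If $n(\tau)>1$, there is a graph with $n(\tau)-1$ free vertex orbits that has a globally rigid generic configuration and is not redundantly rigid.
\end{enumerate}
\end{theorem}

We do not know whether (b) holds for every $\tau$.

Finally, the generic property yields two sufficient conditions. Let $G^\times$ be the spanning subgraph of $G$ formed by the edges that join different vertex orbits.

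\begin{theorem}\label{thm:suff}
Let $\Gamma$ act freely with $n$ vertex orbits.
\begin{enumerate}
\item[(a)] Suppose that $n\ge d+2$, that $G=G^\times$, that $G/\Gamma$ is connected, and that $G-\Gamma v$ is rigid for every vertex $v$. Let $\Gamma_C$ be the stabiliser of a component $C$ of $G$. Then $G$ is globally rigid if and only if $\tau(\Gamma_C)$ and $\tau(\Gamma)$ have the same centraliser in the Euclidean group.
\item[(b)] Let $\kappa=3\binom{d+2}{2}$. Suppose that $n>\kappa$ and that $G^\times$ stays connected whenever fewer than $\kappa$ vertex orbits are deleted. Then $G$ is globally rigid for every $\tau:\Gamma\to O(d)$.
\end{enumerate}
\end{theorem}

Part (a) contains the sufficiency half of the body-bar theorem of \cite{CKST}. It is a point-group version of Tanigawa's theorem \cite{Tan}, whose periodic version is in \cite{KKS}. Part (b) is a symmetric version of Vill\'anyi's theorem \cite{Vil}, which has the better constant $d(d+1)$ for the trivial group. Our constant is independent of $\Gamma$, and we have not tried to optimise it. Connectivity conditions for local symmetric rigidity in the plane were given in \cite{KS}.

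We use Connelly's transfer of stresses between equivalent generic frameworks \cite{Con} and the mod~2 degree method of \cite{GHT}. With symmetry, the degree method gives a stress of maximal rank on only one block. The main new step, Proposition~\ref{prop:block}, shows that this block is then determined by the edge lengths, whatever the other blocks do. We can subtract it and repeat.

\section{Gram operators}

Let $\Lambda$ be the set of types. If it is empty, all configurations are congruent, so assume it is not. For $p\in\cC$ define the equivariant map $P:U\to\R^d$ by $Pu=\sum_vu_vp_v$, and put $g(p)=P^*P$. Then
\[
\|p_i-p_j\|^2=\langle g(p)b_{ij},b_{ij}\rangle .
\]
By polarisation, $p$ and $q$ are congruent exactly when $g(p)=g(q)$.

Let $\cH_\rho$ be the space of equivariant self-adjoint operators on $U_\rho$, extended by zero to $U$, and let $\cH=\bigoplus_{\rho\in\Lambda}\cH_\rho$. Let $\Mb_\rho\subset\cH_\rho$ consist of the positive semidefinite (PSD) operators whose image contains at most $m_\rho$ copies of $\rho$. Let $\M_\rho$ be its relatively open subset on which this number is $\min(m_\rho,N_\rho)$. For $S\subseteq\Lambda$ put
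\[
\Mb_S=\prod_{\rho\in S}\Mb_\rho,\qquad \M_S=\prod_{\rho\in S}\M_\rho,
\]
regarded as subsets of $\cH$. We omit $S$ when $S=\Lambda$. We write $X_\rho$ for the blocks of $X\in\cH$, and $X_S=\sum_{\rho\in S}X_\rho$.

By Schur's lemma $g(p)\in\Mb$, and $\im g(p)_\rho=W_\rho(p)$. Every $X\in\Mb$ occurs: take for $P$ the operator $X^{1/2}$ followed by an equivariant isometric embedding of $\im X$ in $\R^d$. The squared edge lengths are given by the linear map
\[
\ell:\cH\to\cE,\qquad \ell(X)_e=\langle Xb_e,b_e\rangle,
\]
which satisfies $\langle\omega,\ell(X)\rangle=\tr(\Omega(\omega)X)$.

The space $\cH_\rho$ can be identified with the $N_\rho\times N_\rho$ Hermitian matrices over $\R$, $\mathbb C$ or $\mathbb H$, according as $\beta_\rho$ is $1$, $2$ or $4$. A point of $\M_\rho$ is specified by its image and a positive definite operator on that image. Thus $\M_\rho$ is a smooth manifold of dimension $\delta_\rho(N_\rho)$, where
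\[
\delta_\rho(N)=\mu+\beta_\rho\binom{\mu}{2}+\beta_\rho\,\mu(N-\mu),\qquad \mu=\min(m_\rho,N).
\]
The same count for matrices of smaller rank gives
\begin{equation}\label{eq:codim}
\dim\M_\rho-\dim(\Mb_\rho\setminus\M_\rho)=1+\beta_\rho(N_\rho-m_\rho)\ge2\qquad\text{if }N_\rho>m_\rho.
\end{equation}
Also,
\begin{equation}\label{eq:incr}
\delta_\rho(N+1)-\delta_\rho(N)=\begin{cases}1+\beta_\rho N&\text{if }N<m_\rho,\\ \beta_\rho m_\rho&\text{if }N\ge m_\rho.\end{cases}
\end{equation}
These increments are positive and non-decreasing, and $\delta_\rho(0)=0$. So $\delta_\rho$ is strictly increasing and superadditive.

The tangent space at a point $X_\rho\in\M_\rho$ with image $W$ depends only on $W$:
\begin{equation}\label{eq:tangent}
T_{X_\rho}\M_\rho=\{B+B^*: B\in\operatorname{End}_\Gamma(U_\rho),\ B|_{W^\perp}=0\}.
\end{equation}
Since $dg(\dot P)=\dot P^*P+P^*\dot P$, the polynomial surjection $g_S:\cC\to\Mb_S$, $p\mapsto g(p)_S$, is a submersion over $\M_S$.

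We use the following terms for a point $X\in\M_S$.
\begin{itemize}
\item $X$ is \emph{regular} if $\ell$ is injective on $T_X\M_S$.
\item $X$ is \emph{unique} if no other point of $\Mb_S$ has the same image under $\ell$.
\item A \emph{stress} of $X$ is an $\omega\in\cE$ with $\ker\Omega_\rho(\omega)\supseteq\im X_\rho$ for all $\rho\in S$. It is \emph{exact at $\rho$} if equality holds for $\rho$.
\end{itemize}
By \eqref{eq:tangent}, the stresses of $X$ form the orthogonal complement of $\ell(T_X\M_S)$ in $\cE$. If $X\in\M$ is regular or unique, then so is $X_S\in\M_S$, because $\ell$ is linear.

An \emph{$\Alg$-set} means a semialgebraic set defined over $\Alg$. We use standard facts on their dimension and smooth stratification, and the semialgebraic Sard theorem \cite{BCR}. A point of an $\Alg$-set is \emph{generic} if it lies in no $\Alg$-subset of smaller dimension. If $p$ is generic, then $g(p)$ is a generic point of $\M$. Indeed, an $\Alg$-subset of $\Mb$ of smaller dimension is annihilated by a polynomial over $\Alg$ whose pullback to $\cC$ is non-zero. Such points $g(p)$ are dense in $\M$. If $X$ is generic in $\M$, then $X_S$ is generic in $\M_S$.

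A generic $p$ is globally rigid exactly when $g(p)$ is unique. The rank of $\ell|_{\M}$ is constant near $g(p)$. By the constant rank theorem, $p$ is therefore rigid exactly when $g(p)$ is regular. Equivalently, $E$ has rank
\[
r:=\dim\M=\sum_{\rho\in\Lambda}\delta_\rho(N_\rho).
\]

\section{Four lemmas}

The openness assertion in the first lemma is the analogue of a result of Connelly and Whiteley \cite{CW}.

\begin{lemma}\label{lem:proper}
Suppose that $\M_S$ has a regular point. Then $\ell(Z)\ne0$ for every non-zero PSD operator $Z\in\bigoplus_{\rho\in S}\cH_\rho$, and $\ell|_{\Mb_S}$ is proper. The points that are both regular and unique form an open subset of $\M_S$.
\end{lemma}

\begin{proof}
Let $X$ be regular, and suppose that $Z\neq0$ is PSD with $\ell(Z)=0$. Then $\im Z$ is orthogonal to every $b_e$. Choose $\rho$ with $R=\im Z_\rho\ne0$, and let $W=\im X_\rho$. There is an equivariant $B$, vanishing on $W^\perp$ and with image in $R$, such that $B+B^*\ne0$. If $R\perp W$, any non-zero equivariant map $W\to R$ will do. Otherwise take the product $\pi_R\pi_W$ of the orthogonal projections, which has positive trace. Now $\ell(B+B^*)_e=2\langle Bb_e,b_e\rangle=0$, contradicting regularity.

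By homogeneity, $\|\ell(Z)\|\ge c\|Z\|$ on the PSD cone for some $c>0$. This gives properness.

Suppose that $X$ is regular and unique. Take an open neighbourhood $O$ of regular points on which $\ell$ is injective. The set $\ell(\Mb_S\setminus O)$ is closed and misses $\ell(X)$. So all points close enough to $X$ are unique.
\end{proof}

For $\rho\in S$, let $O(S,\rho)$ be the set of regular points of $\M_S$ that have a stress exact at $\rho$.

\begin{lemma}\label{lem:transfer}
The set $O(S,\rho)$ is open. If it is non-empty, it contains every generic point of $\M_S$.
\end{lemma}

\begin{proof}
Suppose that $g_S(p)\in O(S,\rho)$, with exact stress $\omega$. The Jacobian of $\ell\circ g_S$ has polynomial entries and has its largest possible rank at $p$. By Cramer's rule, $\omega$ extends to a rational function $\omega(q)$, defined at $p$, with values in the left kernel of that Jacobian. On a Zariski neighbourhood of $p$, the point $g_S(q)$ lies in $\M_S$ and is regular, and the rank of $\Omega_\rho(\omega(q))$ is at least its value at $p$. There $\omega(q)$ is a stress exact at $\rho$.

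Hence $g_S^{-1}(O(S,\rho))$ is Zariski open. It follows that $O(S,\rho)$ is open, and dense if non-empty. In the latter case its complement is an $\Alg$-set with empty interior, and so has smaller dimension.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $A^\circ\subseteq A\subseteq\cH$ be $\Alg$-sets, where $A^\circ$ is a smooth $t$-manifold, open in $A$, and $\dim(A\setminus A^\circ)<t$. Let $X$ be a generic point of $A$ at which $\ell|_{A^\circ}$ is an immersion. Then $A\cap\ell^{-1}(\ell(X))$ is finite. Each of its points $X'$ is generic in $A$, and $\ell|_{A^\circ}$ is an immersion at $X'$. There is a diffeomorphism $\phi$ between neighbourhoods of $X$ and $X'$ with $\phi(X)=X'$ and $\ell\circ\phi=\ell$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\cE$ be an $\Alg$-set of dimension less than $t$. The immersion points that map into $\Sigma$ form an $\Alg$-set of dimension less than $t$, so $\ell(X)\notin\Sigma$. Apply this to three kinds of set: the image of any $\Alg$-subset of $A$ of smaller dimension; the image of the non-immersion points; and a lower-dimensional $\Alg$-set outside which $\ell(A)$ is locally a smooth $t$-manifold. We find that each $X'$ is a generic immersion point, and that $\ell$ maps a neighbourhood of $X'$ diffeomorphically onto a neighbourhood of $\ell(X)$ in $\ell(A)$. This gives $\phi$. The fibre is discrete and semialgebraic, hence finite.
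\end{proof}

The next lemma is a form of the degree argument of \cite{GHT}.

\begin{lemma}\label{lem:degree}
Let $A\subseteq\cH$ be a closed semialgebraic set on which $\ell$ is proper. Let $A^\circ$ be a semialgebraic smooth $t$-manifold, open in $A$, with $\dim(A\setminus A^\circ)\le t-2$. Let $\ell(A)\subseteq Y\subseteq\cE$, and let $Y^\circ$ be a connected smooth $t$-manifold that is open in $Y$. Suppose that some point of $Y^\circ$ has exactly one preimage $X$ in $A$, that $X\in A^\circ$, and that $\ell|_{A^\circ}$ is an immersion at $X$. Then $\ell(A)$ contains the closure of $Y^\circ$.
\end{lemma}

\begin{proof}
The set $\Sigma=\ell(A\setminus A^\circ)$ is closed and is a finite union of manifolds of dimension at most $t-2$. So $Y'=Y^\circ\setminus\Sigma$ is connected, open and dense in $Y^\circ$. The map $A\cap\ell^{-1}(Y')\to Y'$ is a proper smooth map of $t$-manifolds. Hence the number of preimages of a regular value has constant parity.

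By the inverse function theorem and properness, all points of $Y^\circ$ near $\ell(X)$ are regular values with exactly one preimage. The parity is therefore odd, and $Y'\subseteq\ell(A)$. Finally, $\ell(A)$ is closed.
\end{proof}

\section{The generic property}

In this section no type is saturated.

\begin{proposition}\label{prop:exists}
Let $\varnothing\neq S\subseteq\Lambda$. If $\M_S$ has a regular unique point, then $O(S,\rho)\ne\varnothing$ for some $\rho\in S$.
\end{proposition}

\begin{proof}
Let $O\subseteq\M_S$ be the open set of regular unique points, and put
\[
\mathcal N=\{(Z,\eta):Z\in O,\ \eta\text{ is a stress of }Z\}.
\]
This is a vector bundle over $O$ of rank $\dim\cE-\dim\M_S$, so $\dim\mathcal N=\dim\cE$. Choose $(X,\omega)\in\mathcal N$ at which the projection $\pi:\mathcal N\to\cE$ has maximal rank. By the constant rank theorem, $\pi$ maps a neighbourhood of $(X,\omega)$ submersively onto a submanifold $Q\subseteq\cE$. Put $L=(T_\omega Q)^\perp\subseteq\cE$ and $K_\rho=\ker\Omega_\rho(\omega)$, and define
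\[
A=\{Z\in\Mb_S:\im Z_\rho\subseteq K_\rho\text{ for all }\rho\in S\},\qquad A^\circ=A\cap\M_S.
\]
These sets have the same form as $\Mb_S$ and $\M_S$, with $K_\rho$ in place of $U_\rho$. The fibre $\pi^{-1}(\omega)$ is $(A^\circ\cap O)\times\{\omega\}$. Therefore
\[
\dim A^\circ=\dim\cE-\dim Q=\dim L.
\]

We claim that $\ell(A)\subseteq L$. The function $\langle\eta,\ell(Z)\rangle$ vanishes on $\mathcal N$. Differentiating at $(Z,\omega)$ along a tangent vector $(\dot Z,\dot\eta)$ gives
\[
\langle\dot\eta,\ell(Z)\rangle=-\langle\omega,\ell(\dot Z)\rangle=0,
\]
because $\omega$ is a stress of $Z$. For $Z\in A$ near $X$, the vector $\dot\eta$ ranges over all of $T_\omega Q$. So $\ell(Z)\in L$ on a non-empty open subset of $A$. Since $A$ is the image of a vector space under a polynomial map, the claim follows.

Suppose that $\omega$ is exact at no $\rho\in S$. Then each $K_\rho$ contains more than $m_\rho$ copies of $\rho$. By \eqref{eq:codim}, $A\setminus A^\circ$ has codimension at least two in $A$. Lemmas~\ref{lem:proper} and~\ref{lem:degree}, with $Y=Y^\circ=L$, give $\ell(A)=L$. But vectors in $\ell(A)$ have non-negative entries, and $L$ contains both $\ell(X)\neq0$ and $-\ell(X)$. This is a contradiction.
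\end{proof}

\begin{proposition}\label{prop:block}
Let $X\in O(S,\rho)$ be generic in $\M_S$. If $X'\in\Mb_S$ and $\ell(X')=\ell(X)$, then $X'_\rho=X_\rho$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fibre}, $X'$ is a regular point of $\M_S$, and there is a local diffeomorphism $\phi$ with $\phi(X)=X'$ and $\ell\circ\phi=\ell$. The tangent spaces at $Z$ and $\phi(Z)$ have the same image under $\ell$, so these two points have the same stresses. Every $Z$ near $X$ has a stress exact at $\rho$, by Lemma~\ref{lem:transfer}. Hence $\im\phi(Z)_\rho\subseteq\im Z_\rho$. The dimensions agree, so
\begin{equation}\label{eq:sameimage}
\im\phi(Z)_\rho=\im Z_\rho\qquad\text{for all $Z$ near $X$}.
\end{equation}

Put $W=\im X_\rho=\im X'_\rho$. By \eqref{eq:tangent}, $\M_\rho$ has the same tangent space $T$ at $X_\rho$ and at $X'_\rho$. For $H\in T$, the vector $d\phi_X(H)-H$ is therefore tangent to $\M_S$ at $X'$. It is killed by $\ell$, and $X'$ is regular. Thus
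\begin{equation}\label{eq:identity}
d\phi_X(H)=H\qquad\text{for all }H\in T.
\end{equation}

Let $W^\perp$ be the orthogonal complement of $W$ in $U_\rho$, and let $\Pi$ be the orthogonal projection onto it. Take any equivariant map $B:W\to W^\perp$, extended by zero on $W^\perp$. Define a curve $Z(t)$ in $\M_S$ by
\[
Z(t)_\rho=(I+tB)X_\rho(I+tB)^*,
\]
leaving the other blocks of $X$ fixed. Let $\Delta(t)=\phi(Z(t))_\rho-Z(t)_\rho$. By \eqref{eq:identity}, $\dot\Delta(0)=0$.

The image of $Z(t)_\rho$ is $(I+tB)W$, which is killed by $\Pi-tB$. So \eqref{eq:sameimage} gives
\[
(\Pi-tB)\,\Delta(t)=0
\]
for small $t$. Differentiating at $t=0$ yields $B\Delta(0)=0$.

Since $\rho$ is not saturated, $W^\perp$ contains a copy of $\rho$. The equivariant maps $B:W\to W^\perp$ therefore have no common non-zero kernel vector. As $\im\Delta(0)\subseteq W$, we conclude that $X'_\rho-X_\rho=\Delta(0)=0$.
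\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Clearly (b) implies (a). Assume (a). Then $G$ is rigid and $\M$ has a regular unique point, so every $\M_S$ has one. Put $S_1=\Lambda$. Using Proposition~\ref{prop:exists}, choose successively $\rho_i\in S_i$ with $O(S_i,\rho_i)\neq\varnothing$, and put $S_{i+1}=S_i\setminus\{\rho_i\}$. By Lemma~\ref{lem:transfer}, $g(p)_{S_i}\in O(S_i,\rho_i)$ for every generic $p$. This is (c) for every generic $p$.

Now assume (c) for one generic $p$, and put $S_i=\{\rho_i,\dots,\rho_s\}$. Then every $O(S_i,\rho_i)$ is non-empty. Let $X$ be any generic point of $\M$, so that $X_{S_i}\in O(S_i,\rho_i)$ for all $i$. Let $X'\in\Mb$ satisfy $\ell(X')=\ell(X)$. If $X'$ and $X$ agree in the blocks $\rho_1,\dots,\rho_{i-1}$, then $\ell(X'_{S_i})=\ell(X_{S_i})$. By Proposition~\ref{prop:block} they also agree in the block $\rho_i$. By induction $X'=X$. Thus every generic point of $\M$ is unique, which gives (b).
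\end{proof}

\begin{example}[One stress is not enough]\label{ex:single}
Let $\Gamma=\{1,\sigma\}$ act on the plane by a reflection, and let $n\ge3=n(\tau)$. Let $G$ consist of two copies of $K_{n+1}$, exchanged by $\sigma$, that share exactly two vertices $v$ and $\sigma v$. The action is free with $n$ orbits.

Let $p$ be generic and let $q$ be equivalent to $p$. On the first clique, $q=h\circ p$ for an isometry $h$. The mirror is the perpendicular bisector of $p_v,p_{\sigma v}$ and also of $q_v,q_{\sigma v}$. So $h$ preserves the mirror and commutes with $\tau(\sigma)$. Hence $q=h\circ p$ on all of $V$, and $G$ is globally rigid.

Suppose that some stress were exact at both types. The kernel of its matrix $\Omega$ on $\R^V$ would then consist of the affine functions of $p$. Let $u\in\R^V$ be zero on the second clique, and on the first be a non-zero affine function vanishing at $p_v$ and $p_{\sigma v}$. Then $\Omega u$ vanishes outside $\{v,\sigma v\}$. It is also orthogonal to all affine functions of $p$, so $\Omega u=0$. But $u$ is not an affine function of $p$, a contradiction.
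\end{example}

\section{Redundant rigidity and matroid connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:hen}]
Let $X\in\M$ be generic, regular and unique. Let $E=E_1\sqcup E_2$ be a partition into unions of edge orbits, with ranks $r_1+r_2=r$. Write $\ell=(\ell_1,\ell_2)$ accordingly.

The set $Y_i=\ell_i(\Mb)$ is a cone and an $\Alg$-set of dimension $r_i$. The map $\ell_i|_{\M}$ has its maximal rank $r_i$ at the generic point $X$. So $\ell_i(X)$ is generic in $Y_i$, and $Y_i$ is a smooth $r_i$-manifold near it. In the set of points near which $Y_i$ is such a manifold, let $Y_i^\circ$ be the component containing $\ell_i(X)$. It is invariant under positive scaling, so its closure contains $0$.

Apply Lemma~\ref{lem:degree} with
\[
A=\Mb,\qquad A^\circ=\M,\qquad Y=Y_1\times Y_2,\qquad Y^\circ=Y_1^\circ\times Y_2^\circ.
\]
Its hypotheses hold by \eqref{eq:codim}, Lemma~\ref{lem:proper} and $r_1+r_2=r$. We find that $\ell(\Mb)$ contains $Y_1^\circ\times\{0\}$ and $\{0\}\times Y_2^\circ$.

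Let $R_{i,\rho}$ be the subspace of $U_\rho$ orthogonal to all $b_e$ with $e\in E_i$. It is invariant; let $a_{i,\rho}$ be the multiplicity of $\rho$ in it. A point $Z\in\Mb$ satisfies $\ell_i(Z)=0$ exactly when $\im Z_\rho\subseteq R_{i,\rho}$ for all $\rho$. These points form a set of dimension $\sum_\rho\delta_\rho(a_{i,\rho})$. By the previous paragraph, this dimension is at least $r_{3-i}$.

We have $R_{1,\rho}\cap R_{2,\rho}=0$, by Lemma~\ref{lem:proper} applied to the orthogonal projection onto this intersection. Hence
\[
r=r_1+r_2\le\sum_\rho\bigl(\delta_\rho(a_{1,\rho})+\delta_\rho(a_{2,\rho})\bigr)
\le\sum_\rho\delta_\rho(a_{1,\rho}+a_{2,\rho})\le\sum_\rho\delta_\rho(N_\rho)=r.
\]
Since $\delta_\rho$ is strictly increasing, $U_\rho=R_{1,\rho}\oplus R_{2,\rho}$ for every type $\rho$.

Suppose that both summands are non-zero for some $\rho$. Let $J$ act as $I$ on the first and as $-I$ on the second. For each edge $e$, the operator $J^*$ multiplies the projection of $b_e$ to $U_\rho$ by $\pm1$. So $Z\mapsto JZJ^*$ maps $\M_\rho$ to itself and preserves $\ell$. All points near $X$ are unique, so this map is the identity near $X_\rho$. Since $\Mb_\rho$ is a polynomial image of a vector space, it is the identity on all of $\Mb_\rho$.

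Applying this to orthogonal projections shows that $J$ preserves every irreducible subspace of $U_\rho$. But $J$ does not preserve the graph of an equivariant isomorphism between irreducible subspaces of $R_{1,\rho}$ and $R_{2,\rho}$. This contradiction shows that one of the summands is all of $U_\rho$. That is, one of $E_1,E_2$ does not see $\rho$.

Now suppose that deleting an edge orbit $E_1$ destroys rigidity. Then $r_1=1$ and $r_2=r-1$. The orbit $E_1$ sees some type $\rho$, which $E_2$ does not see. By regularity, $\ell_1$ is injective on $T_{X_\rho}\M_\rho$. That space has dimension at least two by \eqref{eq:codim}, a contradiction. So $G$ is redundantly rigid.

Finally, suppose that $\tau$ is faithful and the action is free with at least two orbits. Every edge then has non-zero generic length, and so sees some type. Some edge joins different orbits, since otherwise negating one orbit would give an equivalent, non-congruent configuration. Such an edge sees every type, because a unit basis vector of the regular representation has a non-zero projection to every isotypic component. The part $E_i$ not containing this edge must therefore be empty, and the matroid is connected.
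\end{proof}

\section{Saturated types and sharpness}

Let $\Lambda_0$ and $\Lambda_1$ be the sets of saturated and unsaturated types. Put $\cH_0=\bigoplus_{\rho\in\Lambda_0}\cH_\rho$. Then $\Mb_{\Lambda_0}$ is the whole PSD cone of $\cH_0$, and $\M_{\Lambda_0}$ is its interior. The set of Gram operators for $\tau_1$ is $\Mb_{\Lambda_1}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
If a generic $p$ is globally rigid, then $G$ is rigid and $g(p)_{\Lambda_1}$ is unique. Theorem~\ref{thm:generic}, applied to $\tau_1$, shows that $G$ is globally rigid for $\tau_1$.

Conversely, assume the two conditions. The proof of Theorem~\ref{thm:generic} shows that every generic point of $\M_{\Lambda_1}$ is unique. Let $X=g(p)$ with $p$ generic. Apply Lemma~\ref{lem:fibre} to
\[
A=\cH_0\times\Mb_{\Lambda_1},\qquad A^\circ=\cH_0\times\M_{\Lambda_1},
\]
where the saturated blocks may now be indefinite. The fibre $F$ of $\ell|_A$ through $X$ is finite. Choose $(Z_0,Z_1)\in F$ with $\tr Z_0$ maximal. By the lemma, $Z_1$ is generic and hence unique, and $\ell$ is injective on $\cH_0\oplus T_{Z_1}\M_{\Lambda_1}$.

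For $\varepsilon>0$, the point $X_\varepsilon=(\varepsilon I,Z_1)$ is thus a regular point of $\M$. By linearity, the fibre of $\ell|_A$ through it consists of the points
\[
(\varepsilon I+Z_0'-Z_0,\ Z_1'),\qquad (Z_0',Z_1')\in F.
\]
If $Z_0'\ne Z_0$, then $Z_0'-Z_0$ is non-zero with trace at most $0$, so it has a negative eigenvalue. For small $\varepsilon$, none of these finitely many points is PSD. If $Z_0'=Z_0$, then $\ell(Z_1')=\ell(Z_1)$, and so $Z_1'=Z_1$. Hence $X_\varepsilon$ is unique for small $\varepsilon$. By Lemma~\ref{lem:proper} so are all nearby points, and these include Gram operators of generic configurations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Take $n=n(\tau)-1$ free orbits. Then $\Lambda_0\neq\varnothing$. It suffices to find a graph $H$ that is globally rigid for $\tau_1$ and not redundantly rigid for $\tau$. Indeed, if $H$ is not rigid for $\tau$, add edge orbits one at a time until it first becomes rigid. The resulting graph is still not redundantly rigid, and part (a) applies to it.

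\emph{Case 1: $\Lambda_1=\varnothing$.} Take $H$ with no edges.

\emph{Case 2: $n\ge2$, $\Lambda_1\ne\varnothing$, and $N_\rho-k_\rho\ge m_\rho$ for all $\rho\in\Lambda_1$.} Let $d_1=\dim\tau_1$. The multiplicities for $n-1$ orbits are $N_\rho-k_\rho$. So, in a generic configuration for $\tau_1$, the first $n-1$ orbits affinely span $\R^{d_1}$. Take the complete graph on these orbits. Join a vertex of the last orbit to $d_1+1$ affinely independent vertices among them, and add all $\Gamma$-images of these edges. A point is determined by its distances to an affine basis, so this graph $H$ is globally rigid for $\tau_1$.

After deleting one of the last $d_1+1$ edge orbits, the rank for $\tau$ is at most $d_1+\sum_\rho\delta_\rho(N_\rho-k_\rho)$. By \eqref{eq:incr}, the difference $\delta_\rho(N_\rho)-\delta_\rho(N_\rho-k_\rho)$ equals $m_\rho\dim\rho$ for $\rho\in\Lambda_1$, and is positive for $\rho\in\Lambda_0$. These differences sum to more than $d_1$. So the rank is less than $r$, as required.

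Case 1 covers isotypic $\tau$. If $\tau(\Gamma)$ is abelian, then $k_\rho=1$ for every type, and one of the two cases applies.

The remaining representations with $d\le3$ have the form $\tau=\chi\oplus\rho$, where $\dim\chi=1$ and $\rho(\Gamma)\subset O(2)$ is dihedral of order at least $6$. Here $k_\rho=2$ and $m_\rho=1$. If $\chi$ is trivial, then $n=2$ and Case 2 applies. Otherwise $n=1$, $\tau_1=\rho$ and $r=3$. Choose $\gamma_1,\gamma_2,\gamma_3$ that act under $\rho$ as reflections in distinct lines, with unit normals $u_1,u_2,u_3$. Let $H$ consist of the orbits of the edges $\{v,\gamma_iv\}$. Their squared lengths for $\rho$ are $4\langle p_v,u_i\rangle^2$. These span the quadratic forms on $\R^2$, so they determine $p_v$ up to sign. Thus $H$ is globally rigid for $\tau_1$. It has only $r$ edge orbits, so it is not redundantly rigid for $\tau$.
\end{proof}

\section{Sufficient conditions}

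In this section the action is free. A pair $ab$ is \emph{linked} in a graph if adding the edge orbit $\Gamma ab$ does not increase the rank. The next lemma adapts the method of weakly globally linked pairs of Jord\'an and Vill\'anyi \cite{JV}, which depends on the generic property.

\begin{lemma}\label{lem:link}
Suppose that $n\ge n(\tau)$. Let $a,b\notin\Gamma v$ be distinct neighbours of $v$ that are linked in $G-\Gamma v$. If $G+\Gamma ab$ is globally rigid, then so is $G$.
\end{lemma}

\begin{proof}
By the Jacobian criterion, the polynomial $\|q_a-q_b\|^2$ is algebraic over the field generated over $\Alg$ by the squared edge lengths of $G-\Gamma v$. Clear denominators in an algebraic relation, and fix a generic configuration $p$ of $G-\Gamma v$. The leading coefficient of the relation is non-zero at $p$. So $\|q_a-q_b\|$ takes only finitely many values on configurations $q$ of $G-\Gamma v$ equivalent to $p$. Choose $\varepsilon>0$ so that $\|p_a-p_b\|$ differs from each of the other values by more than $\varepsilon$.

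Extend $p$ to a generic configuration of $G$ with $\|p_v-p_a\|<\varepsilon/2$. If $q$ is equivalent to $p$ on $G$, the triangle inequality gives
\[
\bigl|\,\|q_a-q_b\|-\|p_a-p_b\|\,\bigr|\le2\|p_v-p_a\|<\varepsilon.
\]
So $q$ is equivalent to $p$ on $G+\Gamma ab$, and hence congruent to $p$. Thus one generic configuration of $G$ is globally rigid, and Theorem~\ref{thm:generic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}(a)]
Every pair outside $\Gamma v$ is linked in $G-\Gamma v$, and this stays true when edges are added. Whenever a vertex $v$ has two non-adjacent neighbours $a,b\notin\Gamma v$, add $\Gamma ab$. Let $G^*$ be the final graph. It has the same components as $G$. By Lemma~\ref{lem:link}, it is globally rigid exactly when $G$ is.

We claim that each component of $G^*$ is complete. Since $G/\Gamma$ is connected and $n\ge3$, each component contains a path on three vertices in different orbits. This path spans a triangle of $G^*$. Let $Q$ be a maximal clique containing the triangle. If $Q$ is not the whole component, some edge $vw$ of $G$ has $v\in Q$ and $w\notin Q$. Since $G=G^\times$, we have $w\notin\Gamma v$. So $w$ is adjacent in $G^*$ to all of $Q\setminus\Gamma v$. Choose $u\in Q\setminus(\Gamma v\cup\Gamma w)$. Then $w$ is adjacent to $u$, and hence to all of $Q\setminus\Gamma u$. Thus $w$ is adjacent to all of $Q$, a contradiction.

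We now use \cite[Proposition 3.7]{CKST}. It concerns frameworks whose quotient is connected and which have a component $C$ affinely spanning $\R^d$. Such a framework is globally rigid if and only if $C$ is globally rigid for $\tau|_{\Gamma_C}$ and the two centralisers agree. Here $C$ meets all $n$ orbits, so it spans $\R^d$ generically, and it is complete in $G^*$. The result follows.
\end{proof}

In the body-bar graphs of \cite{CKST}, the neighbourhood of any vertex $v$ becomes a clique outside $\Gamma v$ after deleting at most one bar orbit. Every infinitesimal motion of $G-\Gamma v$ then extends to $\Gamma v$. So redundant rigidity implies that every $G-\Gamma v$ is rigid, and part (a) applies when the quotient is connected.

The hypothesis $G=G^\times$ cannot be dropped. Let the threefold rotation group of the plane act on the Cartesian product of $K_n$ and $K_3$ by permuting the three copies of $K_n$. With representatives $z_i\in\mathbb C$, the edges measure $|z_i-z_j|$ and $|z_i|$. The graph is connected and rigid for every $n$. But for $n\geq2$, the substitution $z_i\mapsto\bar z_i$ gives an equivalent, generically non-congruent configuration.

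\begin{proof}[Proof of Theorem~\ref{thm:suff}(b)]
We adapt Vill\'anyi's random ordering argument \cite{Vil}. We prove global rigidity under two conditions that follow from the hypothesis:
\begin{enumerate}
\item[(i)] the simple graph underlying $G/\Gamma$ is $\kappa$-connected, and in particular $n\ge\kappa+1$;
\item[(ii)] $G^\times$ stays connected when at most $\kappa-2$ vertex orbits are deleted.
\end{enumerate}
Take a counterexample with $n$ minimal and, subject to that, with as many edges as possible. By (i), every vertex has neighbours in at least $\kappa$ other orbits. Call a vertex \emph{simplicial} if its neighbours in $G^\times$ are pairwise adjacent in $G$.

\smallskip
\emph{Case 1: some $v$ is simplicial, and $n\ge\kappa+2$.} The neighbours of $\Gamma v$ in the quotient form a clique, so $G-\Gamma v$ satisfies (i). To check (ii), delete at most $\kappa-2$ other orbits, and consider a segment $a,v',b$ of a path in what remains of $G^\times$, with $v'\in\Gamma v$. If $\Gamma a\ne\Gamma b$, replace the segment by the edge $ab$. Otherwise $v'$ has an undeleted neighbour $c\notin\Gamma a\cup\Gamma v$, and we use $a,c,b$. So $G-\Gamma v$ satisfies (ii).

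By minimality, $G-\Gamma v$ is globally rigid. The vertex $v$ has $d+1$ neighbours in distinct other orbits, and these are generically affinely independent. Hence $G$ is globally rigid, a contradiction.

\smallskip
\emph{Case 2: some $v$ is simplicial, and $n=\kappa+1$.} Then $v$ has a neighbour in every other orbit. So there are orbit representatives $v_1,\dots,v_n$ forming a clique. Let $p$ be generic and $q$ equivalent to it. There is an isometry $h$ with $q_{v_i}=h(p_{v_i})$ for all $i$.

The field $\Alg(h)$ generated by the coefficients of $h$ has transcendence degree at most $D=\binom{d+1}{2}$. There are $D+1$ disjoint triples of representatives. For at least one of them, the $3d$ coordinates of $p$ are algebraically independent over $\Alg(h)$. Otherwise all $3d(D+1)$ coordinates would have transcendence degree at most $D+(3d-1)(D+1)<3d(D+1)$ over $\Alg$.

Consider an edge joining $v_i$ to $\gamma v_j$, where $v_i\neq v_j$ belong to this triple. The equation
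\[
\|h(x)-\tau(\gamma)h(y)\|^2=\|x-\tau(\gamma)y\|^2
\]
holds at $(x,y)=(p_{v_i},p_{v_j})$, so it holds identically. Taking $x=\tau(\gamma)y$ shows that $h$ commutes with $\tau(\gamma)$. By (ii), the subgraph of $G^\times$ on these three orbits is connected, so the elements $\gamma$ arising in this way generate $\Gamma$. Hence $h$ commutes with $\tau(\Gamma)$, and $q=h\circ p$ on all of $V$. Again $G$ is globally rigid, a contradiction.

\smallskip
\emph{Case 3: no vertex is simplicial.} Order the vertex orbits uniformly at random. Fix a vertex $v$. Let $H$ be the subgraph induced by the orbits preceding $\Gamma v$, and let $c_v$ be the increase in the rank of the induced subgraph when $\Gamma v$ is added.

Choose non-adjacent neighbours $a,b$ of $v$ outside $\Gamma v$. By maximality, $G+\Gamma ab$ is globally rigid. By Lemma~\ref{lem:link}, the pair $ab$ is therefore not linked in $G-\Gamma v$. In particular, $p_a\neq p_b$ for generic $p$.

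Let $\nu\ge\kappa$ be the number of other orbits containing a neighbour of $v$, and let $j$ be the number of these that precede $\Gamma v$. Then $j$ is uniform on $\{0,\dots,\nu\}$. Edges from $v$ to at most $d$ distinct other orbits have generically independent directions. So $c_v\ge\min(j,d)$.

Suppose that $j\ge d+1$ and that $a,b$ lie in $H$. We claim that $c_v\ge d+1$. Choose neighbours $u_1,\dots,u_{d-1}$ of $v$ in distinct orbits of $H$ other than $\Gamma a$ and $\Gamma b$. Place $H$ generically and put $p_v=(p_a+p_b)/2$. The sum of the Jacobian rows of $va$ and $vb$ is half the row of $ab$. That row is zero in the columns of $v$, and is not spanned by the rows of $H$. The rows of $va,vu_1,\dots,vu_{d-1}$ are independent in the columns of $v$. So the rank increases by at least $d+1$ at this configuration, and hence also generically.

The probability that $a,b$ lie in $H$ is at least $1/3$. The probability that $j\le d$ is $(d+1)/(\nu+1)$. Therefore
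\[
\mathbb E\,c_v\ \ge\ d-\frac{\binom{d+1}{2}}{\nu+1}+\frac13-\frac{d+1}{\nu+1}
\ =\ d+\frac13-\frac{\kappa}{3(\nu+1)}\ >\ d.
\]
Summing over one vertex from each orbit shows that the rank of $G$ exceeds $dn=\dim\cC$. This is impossible.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{Con} R.~Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.
\bibitem{CT} R.~Connelly and M.~Terrell, Globally rigid symmetric tensegrities, \emph{Structural Topology} 21 (1995).
\bibitem{CW} R.~Connelly and W.~Whiteley, Global rigidity: the effect of coning, \emph{Discrete Comput. Geom.} 43 (2010), 717--735.
\bibitem{CKST} J.~Cruickshank, C.~Kir\'aly, B.~Schulze and S.~Tanigawa, On unique realisations of graphs under symmetry constraints, arXiv:2611.32559.
\bibitem{DSTT} S.~Dewar, B.~Schulze, S.~Tanigawa and L.~Theran, Uniquely realizable crystalline structures, arXiv:2510.19529.
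\bibitem{GGJ} D.~Garamv\"olgyi, S.~J.~Gortler and T.~Jord\'an, Globally rigid graphs are fully reconstructible, \emph{Forum Math. Sigma} 10 (2022); arXiv:2105.04363.
\bibitem{GHT} S.~J.~Gortler, A.~D.~Healy and D.~P.~Thurston, Characterizing generic global rigidity, \emph{Amer. J. Math.} 132 (2010), 897--939.
\bibitem{Hen} B.~Hendrickson, Conditions for unique graph realizations, \emph{SIAM J. Comput.} 21 (1992), 65--84.
\bibitem{JV} T.~Jord\'an and S.~Vill\'anyi, Globally linked pairs of vertices in generic frameworks, arXiv:2307.04451.
\bibitem{KKS} V.~E.~Kaszanitzky, C.~Kir\'aly and B.~Schulze, Sufficient conditions for the global rigidity of periodic graphs, arXiv:1804.08008.
\bibitem{KS} V.~E.~Kaszanitzky and B.~Schulze, Sufficient connectivity conditions for rigidity of symmetric frameworks, arXiv:1804.10458.
\bibitem{OT} R.~Oba and S.~Tanigawa, Characterizing the universal rigidity of generic tensegrities, \emph{Math. Program.} 197 (2023).
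\bibitem{Tan} S.~Tanigawa, Sufficient conditions for the global rigidity of graphs, \emph{J. Combin. Theory Ser. B} 113 (2015), 123--140.
\bibitem{Vil} S.~Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\R^d$, arXiv:2312.02028.
\end{thebibliography}

\end{document}
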